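\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}[Proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Note}[Proposition]{Note}
\newtheorem{Assumptions}{Assumptions}
\numberwithin{equation}{section}
\def\TT{\mathbb{T}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}
\def\A{\mathcal{A}}\def\T{\mathcal{T}}\def\Hp{\mathcal{P}}
\def\dv{\operatorname{div}}\def\curl{\operatorname{curl}}
\def\NS{\operatorname{NS}}\def\wto{\rightharpoonup}

\begin{document}
\title[Blow-up under sign reversals]{Blow-up of 3-D Navier-Stokes solutions under a steady force with sign reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic Navier-Stokes problem with a force of fixed shape,
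$$
v_t-\nu\Delta v=-\Hp[v\cdot\nabla v]+c(t)F(x),\qquad v(x,0)=v_0(x),\qquad x\in\TT^3,
$$
where $c$ is bounded and $|k|^{-2}\hat F\in l^1(\ZZ^3)$. This class of forces is subcritical, and the problem is locally well posed for $\hat v\in l^1$.

We construct one profile $F$ such that, for every viscosity and every smooth $v_0$, some amplitude $c$ makes the velocity unbounded in an arbitrarily short time. The amplitude can be taken to have only two values $\pm A$, so that the force is time-independent apart from reversals of its sign. Alternatively, $c$ can be taken continuous and zero at the blow-up time.

The main step shows that a solution with a general smooth force can be followed into a point singularity, with an error tending to zero, by means of one bounded scalar amplitude. We apply this to the recent forced singularity of OpenAI. The profile $F$ is rough, and the case of a constant $c$ is not settled here.
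\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{ns}
v_t-\nu\Delta v=-\Hp[v\cdot\nabla v]+c(t)F(x),\qquad v(x,0)=v_0(x),
\end{equation}
on $\TT^3=(\RR/2\pi\ZZ)^3$. Here $\Hp$ is the Hodge projection, $F$ is a fixed divergence-free field and $c$ is a real function of time. Velocities and forces have zero average.

For constant $c$, Costin, Luo and Tanveer \cite{CLT} recast (\ref{ns}) as an integral equation in a variable Laplace dual to $1/t^n$, in order to lengthen the known existence time and ultimately to decide global existence. They measure the velocity by $\|\hat v\|_{l^1}$. Although they assume $\hat F\in l^1$, the force enters their basic existence condition \cite[Proposition 5.11]{CLT} only through
\begin{equation}\label{Fnorm}
\sum_{k\ne0}|k|^{-2}|\hat F(k)|.
\end{equation}
This is the $l^1$ norm of the steady Stokes flow driven by $F$ at unit viscosity. It scales like the maximum of the velocity, and so it is subcritical. When (\ref{Fnorm}) is finite and $c$ is bounded, the linear part of (\ref{ns}) has bounded solutions, and any blow-up is due to the nonlinearity. For rougher forces even the Stokes system can blow up, see \cite{GG}.

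The picture changed in September 2026, when OpenAI \cite{OAI} constructed a singular solution with a smooth force. Lei and Ren have given a simplified proof \cite{LR1} and a version with a Gevrey force \cite{LR2}. In these works the force is the residual of the constructed flow. It is a general function of $x$ and $t$, and it seeds ever finer oscillations at prescribed places and times. The question is now how much of this freedom is needed. Constantin, Ignatova and Vicol \cite{CIV} exclude spatially analytic forces for flows with a core of this type. Alp\"oge and Buckmaster have announced an unforced singularity; according to \cite[\S1.4]{LR2}, its numerical certificate is still to be released. We make no use of that announcement.

We show that, in the class (\ref{Fnorm}), the time dependence can be reduced to a sign. One profile $F$ serves for all viscosities and all smooth data. Between consecutive reversals the flow solves the problem with a time-independent force, and that force is always $AF$ or $-AF$.

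\begin{Note}
The result falls short of blow-up for a steady force, since infinitely many reversals accumulate at the singular time. There is also a cost in regularity. We obtain finiteness of (\ref{Fnorm}) and nothing better. The solutions are continuous, have bounded energy and are unique in their class, but we do not claim that they are classical or have finite dissipation.
\end{Note}

The mechanism is as follows. A Fourier mode with wave number $k$ follows the forcing at temporal frequencies well below $|k|^2$ and ignores it at frequencies well above $|k|^2$. We place in $F$ two wave packets, with wave numbers of order $n$ and $n^2$, whose Reynolds stresses add up to a constant matrix. If $c$ is slow, both packets respond and exert no mean force. If $c$ is very fast, neither responds. An oscillation of frequency $n^3$ drives only the second packet, and a prescribed mean force appears. Each such pair, which we call a \emph{cell}, is thus switched on by its own frequency. The profile $F$ is a convergent sum of infinitely many cells.

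Several ingredients come from earlier work. Writing a positive matrix as the mean stress of finitely many waves goes back to Nash \cite{Nash} and, for fluids, to De Lellis and Sz\'ekelyhidi \cite{DS}. The action of viscous high-frequency waves on low modes is central in \cite{BP} and \cite{CP}. Fast oscillations are used to generate new control directions by Agrachev and Sarychev \cite{AS} and by Shirikyan \cite{Sh}, and the replacement of a control by a two-valued one is the classical chattering argument. Closest to our method are the recent controllability theorems with one scalar input \cite{SC1}, \cite{SC2}, which also exploit the mean stress of an oscillating control. Their targets are regular. Here the target is singular, so the required accuracy increases without limit while the amplitude has to stay bounded. The cells are designed to achieve this.

\smallskip\noindent{\bf Notation.}
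For a scalar, vector or matrix field $g$ we put
$$
\|g\|_m=\sum_{k\in\ZZ^3}\max(1,|k|)^m|\hat g(k)|,\qquad \|g\|=\|g\|_0,
$$
with the Euclidean norm on vectors and matrices. The corresponding spaces are $\A^m$ and $\A$. The subscript $\sigma$ marks real, divergence-free fields of zero average. For $m\ge0$ we have $\|gh\|_m\le2^m\|g\|_m\|h\|_m$, and $\|g\|_{L^\infty}\le\|g\|$. We let $\Hp$ annihilate constants, and write
$$
\NS(u)=u_t-\Delta u+\Hp\dv(u\otimes u).
$$

\section{Main results}

A \emph{solution} of (\ref{ns}) is a continuous function of $t$, with values in $\A_\sigma$, that satisfies the Duhamel formula. Solutions are unique and exist locally, see Note \ref{local}.

\begin{Definition}
An amplitude $c$ on $[a,T)$ is of

\emph{type} (a) if it takes only two values $\pm A$ and changes sign finitely often on each compact subinterval;

\emph{type} (b) if it is smooth on $[a,T)$ and tends to $0$ as $t\to T$.
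\end{Definition}

\begin{Theorem}\label{Thm1}
There are $F\in\A^{-2}_\sigma$ with $\|F\|_{-2}\le1$ and $\delta>0$ with the following properties.

(i) Let $\nu>0$, $T_0>0$, and let $v_0\in\A_\sigma$ be smooth. For either type there are $T\in(0,T_0)$ and an amplitude $c$ of that type on $[0,T)$ such that the solution of (\ref{ns}) exists on $[0,T)$, has bounded energy, and satisfies
\begin{equation}\label{rate}
\liminf_{t\to T}\,(T-t)^{(1+\delta)/2}\,\|v(\cdot,t)\|_{L^\infty}>0.
\end{equation}

(ii) For every $\nu>0$ and $\epsilon>0$ there is a smooth $v_0$ for which such a blow-up occurs, for either type, with $\sup|c|\le\epsilon$.
\end{Theorem}

\noindent The proof is given at the end of \S\ref{proofs}. The theorem has a consequence for time-independent forces: no a priori estimate of Gronwall type holds for them.

\begin{Corollary}
For every $\nu>0$ there are arbitrarily small $A>0$ such that no function $\Psi:\A_\sigma\to[1,\infty)$ has both of the following properties:

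(i) $\Psi(w)\to\infty$ as $\|w\|_{L^\infty}\to\infty$;

(ii) for some $C$, all solutions with the steady force $AF$ or $-AF$ satisfy $\Psi(v(t))\le e^{Ct}\Psi(v(0))$.
\end{Corollary}

\begin{proof}
Take the solution of Theorem \ref{Thm1} (ii) with $c$ of type (a). Applying (ii) between consecutive reversals gives $\Psi(v(t))\le e^{Ct}\Psi(v_0)$ for $t<T$, which contradicts (i) and (\ref{rate}).
\end{proof}

Theorem \ref{Thm1} comes from a transfer theorem which does not depend on how the singularity is produced.

\begin{Assumptions}\label{A1}
The field $u$ is smooth on $\TT^3\times[0,1)$, real, divergence-free and of zero average. The force $g=\NS(u)$ extends smoothly to $\TT^3\times[0,1]$. For every $\rho>0$, each spatial derivative of $u$ is bounded on the set where $\operatorname{dist}(x,0)\ge\rho$ and $0\le t<1$.
\end{Assumptions}

\begin{Theorem}\label{Thm2}
Let $\nu=1$ and let $u$ satisfy Assumptions \ref{A1}. There is $F\in\A_\sigma^{-2}$ with $\|F\|_{-2}\le1$ such that the following hold.

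(i) For every smooth $w\in\A_\sigma$ there are initial times $a<1$, arbitrarily close to $1$, and amplitudes $c$ of either type on $[a,1)$, such that the solution with force $c(t)F$ and $v(a)=w$ exists on $[a,1)$ and
$$
\lim_{t\to1}\|v(t)-u(t)\|=0.
$$

(ii) For every $\epsilon>0$ there are a smooth $w$ and $a<1$ for which this is achieved, for either type, with $\sup|c|\le\epsilon$.
\end{Theorem}

\noindent The proof occupies \S\S\ref{IE}--\ref{proofs} and is self-contained. To pass to Theorem \ref{Thm1} we use one outside result.

\begin{Theorem}[\cite{OAI}; \cite{LR1}]\label{ThmA}
There are $0<t_0<1$, $\delta>0$, a compact set $K\subset\RR^3$, a force $f\in C_c^\infty(\RR^3\times(0,\infty))$ and a smooth solution $(u,p)$ of
$$
u_t+u\cdot\nabla u+\nabla p=\Delta u+f,\qquad \dv u=0\qquad\text{on }\RR^3\times[0,1)
$$
such that:

(i) $u$ and $p$ are supported in $K$ and vanish for $t\le t_0$;

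(ii) $\|u(t)\|_{L^2}$ is bounded, and $\|u(t)\|_{L^\infty}\ge c_0(1-t)^{-(1+\delta)/2}$ for $t$ near $1$, with $c_0>0$;

(iii) the only singular point is $x=0$, $t=1$: for every $\rho>0$, each spatial derivative of $u$ is bounded on $\{|x|\ge\rho\}\times[0,1)$.
\end{Theorem}

\noindent Parts (i) and (ii) are the corollary ``Blowup with smooth forcing'' in \cite[\S1.1]{LR1}. Part (iii) belongs to the construction, in which the velocity extends smoothly to $t=1$ away from the origin; see also \cite[\S5.7]{LR3}. Its role is limited, see Remark \ref{noiii}.

\section{The integral equation and its properties}\label{IE}

From now on $\nu=1$. We write $F=-\Delta B$ with $B\in\A_\sigma$, so that $\|F\|_{-2}=\|B\|$. Let $I=[a,b]$. For $c\in L^\infty(I)$ and a matrix field $Q\in L^\infty(I;\A)$ define
$$
c^{[\lambda]}(t)=\lambda\int_a^te^{-\lambda(t-t')}c(t')\,dt',\qquad
Z[c,B](t)=\sum_{k\neq0}c^{[|k|^2]}(t)\,\hat B(k)e^{ik\cdot x},
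$$
$$
\T Q(t)=-\int_a^te^{(t-t')\Delta}\,\Hp\dv Q(t')\,dt'.
$$
Thus $Z[c,B]$ is the Stokes flow driven from rest by $cF$. We allow an additional force $-\Hp\dv R$, where the \emph{stress} $R\in L^\infty(I;\A)$ is real and symmetric. The equation with initial value $w$ is then
\begin{equation}\label{int}
v=e^{(t-a)\Delta}w+Z[c,B]+\T(v\otimes v+R).
\end{equation}
Any force $g\in\A^{-1}_\sigma$ has this form. Indeed, the stress $R[g]$ with coefficients $i|k|^{-2}(k\otimes\hat g+\hat g\otimes k)$ satisfies
\begin{equation}\label{Rg}
-\dv R[g]=g,\qquad \|R[g]\|\le2\|g\|_{-1}.
\end{equation}

\begin{Lemma}\label{basic}
(i) $\T Q\in C(I;\A)$, and for $m\ge0$
\begin{equation}\label{Tbound}
\|\T Q(t)\|_m\le\int_a^t(t-t')^{-1/2}\|Q(t')\|_m\,dt'.
\end{equation}
The part of $\T Q(t)$ with $|k|>K$ has norm at most $3K^{-1}\sup_I\|Q\|$.

(ii) $Z[c,B]\in C(I;\A_\sigma)$ and $\|Z[c,B](t)\|\le\|c\|_{L^\infty}\|B\|$. If $c_n$ is bounded in $L^\infty$ and tends to $c$ weakly in $L^2$, then $Z[c_n,B]\to Z[c,B]$ in $C(I;\A)$.
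\end{Lemma}

\begin{proof}
(i) The bounds follow from $|k|e^{-|k|^2t}\le t^{-1/2}e^{-|k|^2t/2}$ and
$$
\int_0^\infty t^{-1/2}e^{-K^2t/2}dt=\sqrt{2\pi}/K .
$$
Each Fourier coefficient of $\T Q$ is continuous and the tails are uniformly small, so $\T Q$ is continuous.

(ii) We have $|c^{[\lambda]}|\le\|c\|_{L^\infty}$. For fixed $\lambda$ the functions $c_n^{[\lambda]}$ are uniformly Lipschitz and converge pointwise, hence uniformly. We sum over $k$ by dominated convergence.
\end{proof}

\begin{Definition}
We write $Q_n\wto Q$ if $Q_n$ and $Q$ are bounded in $L^\infty(I;\A)$, uniformly in $n$, and $\hat Q_n(k,\cdot)\to\hat Q(k,\cdot)$ weakly in $L^2(I)$ for every $k$.
\end{Definition}

\begin{Lemma}\label{weak}
If $Q_n\wto Q$, then $\T Q_n\to\T Q$ in $C(I;\A)$. Also, $Q_nh\wto Qh$ for every $h\in C(I;\A)$.
\end{Lemma}

\begin{proof}
Each coefficient of $\T Q_n$ converges uniformly in $t$, as in the proof of Lemma \ref{basic} (ii), and the tails are uniformly small by Lemma \ref{basic} (i). The second statement is clear when $h$ has finitely many modes. Such $h$ are dense in $C(I;\A)$.
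\end{proof}

The next lemma says that a bounded oscillation affects the rest of the flow only through its mean stress.

\begin{Lemma}\label{stab}
Let $h\in C(I;\A_\sigma)$, and let $v\in C(I;\A_\sigma)$ solve $v=h+\T(v\otimes v+R)$. Let $h_n,z_n\in C(I;\A_\sigma)$ and stresses $R_n$ satisfy
$$
h_n-h-z_n\to0\ \text{ in }C(I;\A),\qquad z_n\wto0,\qquad z_n\otimes z_n+R_n\wto R+\Lambda(t),
$$
where $\Lambda$ does not depend on $x$. Then for large $n$ the equation $v_n=h_n+\T(v_n\otimes v_n+R_n)$ has a solution on $I$, and $v_n-v-z_n\to0$ in $C(I;\A)$.
\end{Lemma}

\begin{proof}
Put $y_n=v+z_n$ and $M=\sup_{n,t}\|y_n(t)\|$. With $v_n=y_n+e$ the equation becomes
\begin{equation}\label{eeq}
e=r_n+\T(y_n\otimes e+e\otimes y_n+e\otimes e),
\end{equation}
where
$$
r_n=h_n-h-z_n+\T(v\otimes z_n+z_n\otimes v+z_n\otimes z_n+R_n-R).
$$
Since $\T\Lambda=0$, Lemma \ref{weak} gives $r_n\to0$ in $C(I;\A)$.

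Let $|e|_\mu=\sup_Ie^{-\mu(t-a)}\|e(t)\|$. By (\ref{Tbound}), $|\T Q|_\mu\le\sqrt{\pi/\mu}\,|Q|_\mu$. Fix $\mu$ with $(2M+2)\sqrt{\pi/\mu}\le1/2$. On the set where $\sup_I\|e\|\le1$, the right side of (\ref{eeq}) has Lipschitz constant at most $1/2$ for $|\cdot|_\mu$. For large $n$ the ball $|e|_\mu\le2|r_n|_\mu$ lies in that set and is mapped into itself. The fixed point in this ball tends to zero.
\end{proof}

\begin{Note}\label{local}
The norm $|\cdot|_\mu$, with $\mu$ large, also shows that solutions of (\ref{int}) in $C(I;\A_\sigma)$ are unique. If $R=0$ and $\|w\|+\|c\|_{L^\infty}\|B\|\le M$, then by (\ref{Tbound}) the right side of (\ref{int}) is a contraction in the ball of radius $2M$, provided $b-a\le(16M)^{-2}$.
\end{Note}

Let $S(t)w$ denote the solution with no force and initial value $w$. The following standard fact is proved in the Appendix.

\begin{Lemma}\label{free}
Let $w_0\in\A_\sigma$ be smooth and $\eta>0$. For every sufficiently small $d>0$ there is $\epsilon>0$ such that, if $w\in\A_\sigma$ and $\|w-w_0\|\le\epsilon$, then $S(t)w$ exists on $[0,d]$ and
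$$
\sup_{0\le t\le d}\|S(t)w-w_0\|\le\eta,\qquad \|S(d)w-w_0\|_{18}\le\eta.
$$
On this ball, $w\mapsto S(d)w$ is continuous from $\A$ to $\A^{18}$.
\end{Lemma}

\section{Cells and their response to the amplitude}

\begin{Lemma}\label{waves}
Let $G$ be a smooth, real, symmetric matrix field with $\|G\|\le1$. There are smooth fields $b_n=b_n[G]\in\A_\sigma$ with $\|b_n\|\le36$ such that, as $n\to\infty$,

(i) the sum of $|\hat b_n(k)|$ over $|k|\notin[n/2,2n]$ tends to zero;

(ii) each Fourier coefficient of $b_n\otimes b_n$ tends to that of $6\,\mathrm{Id}+G$.
\end{Lemma}

\begin{proof}
We use nine directions $\xi$, each with a weight $a_\xi(x)$ and an integer vector $\zeta_\xi\perp\xi$:
\begin{align*}
\xi&=e_i, & a_\xi&=2+G_{ii}, & \zeta_\xi&=e_{i+1}\quad(e_4=e_1),\\
\xi&=e_i\pm e_j\quad(i<j), & a_\xi&=1\pm\tfrac12G_{ij}, & \zeta_\xi&=e_i\mp e_j.
\end{align*}
Then $\sum_\xi a_\xi\,\xi\otimes\xi=6\,\mathrm{Id}+G$. No two of the $\zeta_\xi$ are equal or opposite. Put
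$$
\tilde b_n=\sum_\xi\sqrt{2a_\xi}\;\xi\cos(n\zeta_\xi\cdot x),\qquad b_n=\Hp\tilde b_n .
$$
The binomial series gives $\|\sqrt{1+y}\|\le2$ when $\|y\|\le1/2$. Hence each of the nine terms has norm at most $4$, and $\|b_n\|\le36$.

For fixed $k$, the projection of $\xi$ onto the plane orthogonal to $k\pm n\zeta_\xi$ tends to $\xi$. By dominated convergence, $\|b_n-\tilde b_n\|\to0$, so it suffices to check (i) and (ii) for $\tilde b_n$. Part (i) holds because $|\zeta_\xi|\in\{1,\sqrt2\}$. For (ii), $\tilde b_n\otimes\tilde b_n$ equals $\sum a_\xi\,\xi\otimes\xi$ plus finitely many fixed smooth fields multiplied by $e^{in\zeta\cdot x}$ with $\zeta\ne0$. Each coefficient of the latter terms tends to zero.
\end{proof}

\begin{Definition}
The \emph{cell} with pattern $G$, size $\beta>0$ and index $n$ is
$$
D_n=\beta\left(b_n[-G]+b_{n^2}[G]\right).
$$
It satisfies $\|D_n\|\le72\beta$, whatever the value of $n$.
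\end{Definition}

\begin{Lemma}\label{cell}
Let $c_n\to c$ and $\gamma_n\to\gamma$ in $L^2(I)$, with both sequences bounded in $L^\infty(I)$. Put $\tilde c_n=c_n+\gamma_n\sin n^3t$ and $z_n=Z[\tilde c_n,D_n]$. Then
$$
z_n\wto0,\qquad z_n\otimes z_n\wto\tfrac12\beta^2\gamma(t)^2\,G+\Lambda(t),
$$
where $\Lambda$ does not depend on $x$.
\end{Lemma}

\begin{proof}
The $z_n$ are bounded in $C(I;\A)$ by Lemma \ref{basic}. Since $\hat D_n(k)\to0$ for each $k$, we have $z_n\wto0$.

Extend functions of $t$ by zero outside $I$. The map $c\mapsto c^{[\lambda]}$ is then the Fourier multiplier $\lambda/(\lambda+i\tau)$, of modulus at most $1$. Fix $\tau$. Uniformly for $n^2/4\le\lambda\le4n^2$, the multiplier tends to $1$ at $\tau$ and to $0$ at $\tau\pm n^3$. Uniformly for $n^4/4\le\lambda\le4n^4$, it tends to $1$ at all three points. Plancherel's theorem and dominated convergence give
\begin{align*}
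&\sup_{n^2/4\le\lambda\le4n^2}\|\tilde c_n^{[\lambda]}-c\|_{L^2(I)}\to0,\\
&\sup_{n^4/4\le\lambda\le4n^4}\|\tilde c_n^{[\lambda]}-c-\gamma\sin n^3t\|_{L^2(I)}\to0 .
\end{align*}
By Lemma \ref{waves} (i) and Minkowski's inequality, $z_n-y_n\to0$ in $L^2(I;\A)$, where
$$
y_n=\beta\,c\;b_n[-G]+\beta\,(c+\gamma\sin n^3t)\;b_{n^2}[G].
$$
Both $z_n$ and $y_n$ are bounded in $L^\infty(I;\A)$, so it suffices to find the limit of $y_n\otimes y_n$.

Each coefficient of $b_n[-G]\otimes b_{n^2}[G]$ tends to zero, by Lemma \ref{waves} (i). By the Riemann-Lebesgue lemma, $(c+\gamma\sin n^3t)^2$ tends weakly to $c^2+\gamma^2/2$. Lemma \ref{waves} (ii) now gives
$$
y_n\otimes y_n\wto\beta^2c^2\,(6\,\mathrm{Id}-G)+\beta^2\left(c^2+\tfrac12\gamma^2\right)(6\,\mathrm{Id}+G).
$$
The terms $c^2G$ cancel, and the lemma follows.
\end{proof}

\begin{Remark}
The cancellation of $c^2G$ is the point of using two packets. A cell added late in the construction is driven by every amplitude chosen before it. Its response has fixed size however large $n$ is, but in the limit it exerts no mean force.
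\end{Remark}

\section{Replacing a general force on one time interval}

To obtain one profile for all data we treat compact sets of problems together.

\begin{Definition}
Fix a final time $b$. A \emph{family} consists of a compact metric space $\Sigma$, a locally constant initial time $a_s<b$, and continuous maps
$$
s\mapsto w_s\in\A_\sigma,\qquad s\mapsto c_s\in L^2(I_s),\qquad s\mapsto R_s\in L^2(I_s;\A),
$$
where $s\in\Sigma$ and $I_s=[a_s,b]$. We require $|c_s(t)|$ and $\|R_s(t)\|$ to be bounded uniformly in $s$ and $t$. The family is \emph{solvable for} $B$ if, for each $s$, equation (\ref{int}) with these data has a solution $v_s$ on $I_s$.
\end{Definition}

By Lemmas \ref{basic} and \ref{stab}, with $z_n=0$, the map $s\mapsto v_s\in C(I_s;\A)$ is then continuous.

\begin{Lemma}\label{pert}
Let $(w_s,c_s,R_s)$ be solvable for $B$.

(i) Let $(w_s,c^n_s,R^n_s)$ be families over $\Sigma$, bounded uniformly in $n$. Suppose that $c^n_{s_n}\to c_s$ weakly in $L^2$ and $R^n_{s_n}\wto R_s$ whenever $s_n\to s$. Then for large $n$ they are solvable for $B$, and $\sup_{s,t}\|v_s^n-v_s\|\to0$.

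(ii) Let $D_n$ be the cells with pattern $G$ and size $\beta$. Let $s\mapsto\gamma_s\in L^2(I_s)$ be continuous, with $|\gamma_s(t)|$ uniformly bounded. Put
$$
c_s^n=c_s+\gamma_s\sin n^3t,\qquad R_s'=R_s-\tfrac12\beta^2\gamma_s^2\,G .
$$
Then for large $n$ the family $(w_s,c^n_s,R'_s)$ is solvable for $B+D_n$, and
$$
\sup_{s,t}\big\|v^n_s-v_s-Z[c_s^n,D_n]\big\|\to0 .
$$
\end{Lemma}

\begin{proof}
If a conclusion fails, it fails along a sequence of indices $n$ and points $s_n$. By compactness we may assume $s_n\to s$, and then $v_{s_n}\to v_s$. We reach a contradiction by applying Lemma \ref{stab} with $v=v_s$.

In case (i) we take $z_n=0$ and use Lemma \ref{basic} (ii).

In case (ii) we take $z_n=Z[c^n_{s_n},D_n]$. Since $c^n_{s_n}\to c_s$ weakly, we have $Z[c^n_{s_n},B]\to Z[c_s,B]$ in $C(I_s;\A)$. By Lemma \ref{cell}, $z_n\wto0$ and $z_n\otimes z_n+R'_{s_n}\wto R_s+\Lambda(t)$.
\end{proof}

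\begin{Proposition}\label{stage}
There is an absolute constant $C_1\ge1$ for which the following holds. Let $J=[b',b]$ and $\kappa>0$. Let $(w_s,c_s,R[g_s])$ be a family with $a_s\le b'$, solvable for $B$, with solutions $V_s$. Assume that $c_s=0$ on $J$, that $g_s=0$ off $J$, and that
$$
g_s=\theta_s(t)\,\Phi+g_s',\qquad 0\le\theta_s\le1,\qquad \|\Phi\|_{-1}\le\kappa^4,\qquad \|g'_s(t)\|_{16}\le\kappa^2\Gamma_s^2 .
$$
Here $\Phi\in\A_\sigma$ is smooth and independent of $s$ and $t$; the maps $s\mapsto\theta_s\in L^2(J)$ and $s\mapsto g_s'\in L^2(J;\A_\sigma)$ are continuous; and $\Gamma_s\ge\kappa$ is locally constant. Let $A_s$ be locally constant, with $A_s\ge C_1\Gamma_s$ and $A_s\ge\sup|c_s|$.

Then for every $\epsilon>0$ there are $B'\in\A_\sigma$ and a family $(w_s,c'_s,0)$, solvable for $B'$ with solutions $v_s$, such that $c_s'=c_s$ off $J$ and
\begin{equation}\label{stagebd}
\begin{gathered}
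\|B'-B\|\le C_1\kappa,\\
\sup_t\|v_s-V_s\|\le C_1\kappa A_s+\epsilon,\qquad\|v_s(b)-V_s(b)\|\le\epsilon .
\end{gathered}
\end{equation}
On $J$, according to any locally constant choice on $\Sigma$, we can have either

(a) $c'_s$ takes only the values $\pm A_s$ and changes sign finitely often; or

(b) $c'_s$ is smooth, compactly supported in the interior of $J$, and $|c'_s|\le C_1\Gamma_s$.
\end{Proposition}

\begin{proof}
\emph{Step 1: decomposition of the stress.} For each pair $\pm k\ne0$ choose two orthonormal vectors $e\perp k$, and list the fields $\pm e\cos k\cdot x$, $\pm e\sin k\cdot x$. Enumerate all these fields as $\phi_1,\phi_2,\dots$, with wave vectors $k_1,k_2,\dots$. Then $N=\sum_l|k_l|^{-4}$ is finite.

Splitting the real Fourier coefficients into positive and negative parts, we write $g_s'=\sum_{l\ge1}\alpha_{l,s}(t)\phi_l$ with
$$
0\le\alpha_{l,s}\le2\kappa^2\Gamma_s^2|k_l|^{-16}.
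$$
Set $\phi_0=\Phi$ and $\alpha_{0,s}=\theta_s$, omitting this term if $\Phi=0$. With
$$
G_l=R[\phi_l]/\|R[\phi_l]\|,\qquad \pi_{l,s}=\alpha_{l,s}\|R[\phi_l]\|,
$$
we have $R[g_s]=\sum_l\pi_{l,s}G_l$. By (\ref{Rg}),
$$
0\le\pi_{0,s}\le2\kappa^4,\qquad 0\le\pi_{l,s}\le4\kappa^2\Gamma_s^2|k_l|^{-16}\quad(l\ge1).
$$
Choose $\beta_0=\kappa$ and $\beta_l=\kappa|k_l|^{-4}$, and define $\gamma_{l,s}=\sqrt{2\pi_{l,s}}/\beta_l$. These functions depend continuously on $s$ in $L^2$, because $|\sqrt x-\sqrt y|^2\le|x-y|$. With $C_1=72(1+N)$,
\begin{equation}\label{sums}
\sum_l72\beta_l=C_1\kappa,\qquad\sum_l\sup_t\gamma_{l,s}\le(2+3N)\Gamma_s\le C_1\Gamma_s .
\end{equation}

\emph{Step 2: truncation.} Discard the terms with $l>L$, and set the remaining $\pi_{l,s}$ and $\gamma_{l,s}$ equal to zero on $(b-d,b]$. As $L\to\infty$ and $d\to0$, the truncated stress stays bounded and tends to $R[g_s]$ in $L^2(I_s;\A)$, uniformly in $s$. By Lemma \ref{pert} (i) we can fix $L$ and $d<b-b'$ so that the new family is solvable for $B$ and its solutions are within $\epsilon/4$ of $V_s$.

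\emph{Step 3: insertion of the cells.} For $l=0,\dots,L$ in turn, apply Lemma \ref{pert} (ii) with $G_l$, $\beta_l$ and $\gamma_{l,s}$. Each application removes the term $\pi_{l,s}G_l$ from the stress. It adds a cell $D_n$ to the profile and an oscillation, supported in $J$, to the amplitude. By (\ref{sums}), every amplitude $c^n_s$ that occurs is bounded by $C_1\Gamma_s$ on $J$ and by $A_s$ everywhere. It also vanishes on $(b-d,b]$. Therefore
$$
\sup_t\|Z[c^n_s,D_n]\|\le72\beta_lA_s,\qquad
\|Z[c^n_s,D_n](b)\|\le A_s\sum_k|\hat D_n(k)|e^{-|k|^2d}.
$$
The last quantity tends to zero as $n\to\infty$, by Lemma \ref{waves} (i). At each application choose $n$ so large that this quantity, and the error in Lemma \ref{pert} (ii), are both at most $\epsilon/(4L+4)$.

After $L+1$ applications no stress is left. Let $B'$ be $B$ plus the $L+1$ cells. By (\ref{sums}), the bounds (\ref{stagebd}) hold with $3\epsilon/4$ in place of $\epsilon$.

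\emph{Step 4: the shape of the amplitude.} Keep $B'$ fixed. In case (b), cut off the amplitude on $J$ within distance $2/n$ of the endpoints and mollify it on the scale $1/n$. In case (a), divide $J$ into $n$ equal intervals. On each of them replace the amplitude by $A_s$ on an initial part and $-A_s$ on the rest, keeping its integral unchanged. This moves the primitive of the amplitude by at most $2A_s|J|/n$.

Both operations are continuous in $s$, with values in $L^2$, and satisfy the hypothesis of Lemma \ref{pert} (i). For large $n$ they change the solutions by at most $\epsilon/4$.
\end{proof}

\section{A reference flow with small force}

We shall use Proposition \ref{stage} on infinitely many intervals, with summable values of $\kappa$. The force $g=\NS(u)$ need not tend to zero as $t\to1$, so we first correct $u$ slightly. Put $\kappa_j=2^{-j}$.

\begin{Lemma}\label{ref}
Under Assumptions \ref{A1} there are times $0<t_1<t_2<\dots\to1$ and a continuous $U:[t_1,1)\to\A_\sigma$, smooth on $\TT^3\times J_j$ for each $J_j=[t_j,t_{j+1}]$, such that on $J_j$
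$$
\|U-u\|\le\kappa_j,\qquad\NS(U)=\Phi_j+E_j(t),\qquad\|\Phi_j\|_{-1}\le\kappa_j^4,\qquad\|E_j(t)\|_{16}\le\tfrac12\kappa_j^4 .
$$
Here $\Phi_j\in\A_\sigma$ is smooth and independent of $t$.
\end{Lemma}

\begin{proof}
Write $g(1)=\curl H$ with $H$ smooth and periodic. Subtracting a constant, we may assume $H(0)=0$. Let $\chi$ be smooth, supported in the unit ball and equal to $1$ near $0$, and put $H_\rho=\chi(x/\rho)H$ for $\rho<1$. Then $|\partial^\alpha H_\rho|\le C_\alpha\rho^{1-|\alpha|}$, so
$$
|\hat H_\rho(k)|\le C\rho^4(1+\rho|k|)^{-4},\qquad\|\curl H_\rho\|_{-1}\le\|H_\rho\|\le C\rho .
$$
Choose $\rho_j$ so that $\varphi_j=\curl H_{\rho_j}$ has $\|\varphi_j\|_{-1}\le\kappa_j^4/3$. The field $\psi_j=g(1)-\varphi_j$ vanishes near $x=0$. By Assumptions \ref{A1}, $u(t)\otimes\psi_j$ is bounded in every $\A^m$, uniformly for $t<1$.

Let $\tau_j=1-t_j$, to be chosen with $\tau_{j+1}\le\tau_j/2$. Let $W$ be affine in $t$ on each $J_j$, with $W(t_j)=\tau_j\psi_j$, and put $U=u+W$. On $J_j$,
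$$
W_t=-g(1)+\Phi_j,\qquad\Phi_j=\frac{\tau_j\varphi_j-\tau_{j+1}\varphi_{j+1}}{\tau_j-\tau_{j+1}} .
$$
The two coefficients in $\Phi_j$ are at most $2$ and $1$ in modulus, so $\|\Phi_j\|_{-1}\le\kappa_j^4$. We have $\NS(U)=\Phi_j+E_j$ with
$$
E_j=g(t)-g(1)-\Delta W+\Hp\dv(u\otimes W+W\otimes u+W\otimes W).
$$
On $J_j$, $W$ is a combination of $\psi_j$ and $\psi_{j+1}$ with coefficients in $[0,\tau_j]$. Hence $\|W\|+\|E_j\|_{16}\le M_j\tau_j$, where $M_j$ depends on $u$, $\psi_j$ and $\psi_{j+1}$ but not on the times. It remains to choose the $\tau_j$ small enough.
\end{proof}

\begin{Remark}\label{noiii}
This is the only use of the last condition in Assumptions \ref{A1}, and thus of Theorem \ref{ThmA} (iii). Without that condition one can take $U=u$ and $\Phi_j=0$, provided the smooth steady force $g(1)$ is kept in the equation throughout. The same proof then gives Theorem \ref{Thm2} for the force $g(1)+c(t)F$.
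\end{Remark}

\section{Construction of the profile and of the singular solutions}\label{proofs}

\noindent{\bf Proof of Theorem \ref{Thm2}.}

\emph{Correcting a small error.} We first show that for each $j$ there is $\epsilon_j\in(0,\kappa_j]$ with the following property. Every $y\in\A_\sigma$ with $\|y-U(t_j)\|\le\epsilon_j$ is joined to $U(t_{j+1})$ by a path $V^y$ on $J_j$ such that
\begin{equation}\label{join}
\|V^y-U\|\le\kappa_j,\qquad\NS(V^y)=\theta(t)\Phi_j+g',\qquad\|g'(t)\|_{16}\le\kappa_j^4 .
\end{equation}
Here $0\le\theta\le1$ is independent of $y$, and $g'\in L^\infty(J_j;\A^{16}_\sigma)$ depends continuously on $y$.

Let $0<\eta\le\kappa_j/2$. Choose $d\le|J_j|/2$ so small that $\|U(t)-U(t_j)\|_{18}\le\eta$ on $[t_j,t_j+d]$ and that Lemma \ref{free} applies with $w_0=U(t_j)$. Let $\epsilon_j\le\kappa_j$ be given by that lemma. On $[t_j,t_j+d]$ put $V^y=S(t-t_j)y$; there $\theta=0$ and $g'=0$. On the rest of $J_j$ put
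$$
V^y=U+\ell(t)e,\qquad e=S(d)y-U(t_j+d),
$$
where $\ell$ decreases linearly from $1$ to $0$. There $\theta=1$, $\|e\|_{18}\le2\eta$, and
$$
g'=E_j+\ell'e-\ell\Delta e+\Hp\dv\left(\ell\,U\otimes e+\ell\,e\otimes U+\ell^2e\otimes e\right).
$$
Since $|\ell'|\le2/|J_j|$, we have $\|g'-E_j\|_{16}\le M_j'\eta$ with $M_j'$ independent of $\eta$ and $d$. A small enough $\eta$ gives (\ref{join}). Continuity in $y$ follows from Lemma \ref{free}.

\emph{The problems to be solved.} The set $K_i=\{w\in\A_\sigma:\|w\|_{19}\le i\}$ is compact in $\A^{18}$. For $w\in K_i$ let $L^w$ be the path on $J_i$, affine in $t$, from $w$ to $U(t_{i+1})$. Choose $\Gamma^{(i)}\ge1$ such that
$$
\|\NS(L^w)\|_{16}\le\kappa_i^2\,(\Gamma^{(i)})^2\qquad\text{on $J_i$, for all }w\in K_i .
$$
Let $X_i$ be the disjoint union of $K_i$, with the $\A^{18}$ topology, and one further point $*$. Let $\Sigma_j$ be the disjoint union of the spaces $X_i\times\{\mathrm a,\mathrm b\}$ for $i\le j$. The second coordinate records the type of amplitude that is wanted.

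A point $s\in X_i\times\{\mathrm a,\mathrm b\}$ has initial time $a_s=t_i$. If it comes from $w\in K_i$, put $w_s=w$ and $A_s=C_1\Gamma^{(i)}$. If it comes from $*$, put $w_s=U(t_i)$ and $A_s=C_1\kappa_i$.

\emph{The induction.} Start with $B_0=0$ and $\Sigma_0=\emptyset$. We construct $B_j$ and a family $(w_s,c_s,0)$ over $\Sigma_j$, with final time $t_{j+1}$ and $|c_s|\le A_s$. It is to be solvable for $B_j$, with solutions $v_{s,j}$ that satisfy
\begin{equation}\label{hit}
\|v_{s,j}(t_{j+1})-U(t_{j+1})\|\le\epsilon_{j+1}.
\end{equation}
Suppose this has been done for $j-1$. For $s\in\Sigma_j$ define a path $V_{s,j}$ on $[a_s,t_{j+1}]$ as follows.
\begin{itemize}
\item If $s\in\Sigma_{j-1}$, follow $v_{s,j-1}$ up to time $t_j$, and then $V^y$ with $y=v_{s,j-1}(t_j)$. This is allowed by (\ref{hit}) for $j-1$. Put $\Gamma_s=\kappa_j$.
\item If $s$ comes from $*\in X_j$, take $V^y$ with $y=U(t_j)$, and $\Gamma_s=\kappa_j$.
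\item If $s$ comes from $w\in K_j\subset X_j$, take $L^w$, with $\theta_s=0$ and $\Gamma_s=\Gamma^{(j)}$.
\end{itemize}
Put $c_s=0$ on $J_j$. Let $g_s=\NS(V_{s,j})$ on $J_j$ and $g_s=0$ before $t_j$. Then the $V_{s,j}$ solve the family $(w_s,c_s,R[g_s])$ for $B_{j-1}$, and they all end at $U(t_{j+1})$. In each case $A_s\ge C_1\Gamma_s$.

The hypotheses of Proposition \ref{stage} therefore hold with $J=J_j$, $\kappa=\kappa_j$ and $\Phi=\Phi_j$. Apply it with $\epsilon=\epsilon_{j+1}$, choosing alternative (a) or (b) according to the type of $s$. We obtain $B_j$ and the values of $c_s$ on $J_j$; the earlier values of $c_s$ are unchanged. The bound (\ref{hit}) holds, and
\begin{equation}\label{cauchy}
\|B_j-B_{j-1}\|\le C_1\kappa_j,\qquad\sup_t\|v_{s,j}-V_{s,j}\|\le(C_1A_s+1)\kappa_j .
\end{equation}

\emph{The limit.} By (\ref{cauchy}), $B_j$ converges in $\A_\sigma$ to some $B$ with $\|B\|\le C_1$. Fix $s\in X_i\times\{\mathrm a,\mathrm b\}$. The amplitude $c_s$ is now defined on $[t_i,1)$. In case (a) it takes only the values $\pm A_s$, with finitely many changes of sign in each $J_j$. In case (b) it is smooth, and $|c_s|\le C_1\kappa_j$ on $J_j$ for $j>i$. So it has the required type.

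Since $V_{s,j}=v_{s,j-1}$ before time $t_j$, (\ref{cauchy}) shows that $v_{s,j}$ converges, uniformly on compact subsets of $[t_i,1)$, to a continuous $\A_\sigma$-valued function $v$. By Lemma \ref{basic} we can pass to the limit in (\ref{int}). Thus $v$ is the solution with $v(t_i)=w_s$ and force $c_s(t)(-\Delta B)$. On $J_j$, for $j>i$, we combine (\ref{cauchy}), (\ref{join}) and Lemma \ref{ref}:
\begin{align*}
\|v-u\|&\le\|v-v_{s,j}\|+\|v_{s,j}-V_{s,j}\|+\|V_{s,j}-U\|+\|U-u\|\\
&\le(2C_1A_s+4)\,\kappa_j .
\end{align*}
This tends to zero as $j\to\infty$.

Finally put $F=-\Delta B/C_1$ and $c=C_1c_s$. A smooth $w$ lies in $K_i$ for all large $i$, and $t_i\to1$; this proves (i). The point $*\in X_i$ has $\sup|c|\le C_1^2\kappa_i$, which proves (ii). \qed

\medskip\noindent{\bf Proof of Theorem \ref{Thm1}.}
Take the solution of Theorem \ref{ThmA}, extended by zero to $t<0$. Replace $u$ by $\lambda u(\lambda x,1-\lambda^2(1-t))$, and rescale $p$ and $f$ accordingly. For large $\lambda$ all three are supported in the open cube $(-\pi,\pi)^3$, and we extend them periodically. A compactly supported divergence-free field has zero integral, and $\NS(u)=\Hp f$. Hence Assumptions \ref{A1} hold. Let $F$ be given by Theorem \ref{Thm2}.

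Given $\nu$, $T_0$ and $v_0$, apply Theorem \ref{Thm2} (i) to $w=v_0/\nu$, with $1-a<\nu T_0$. Call the resulting solution and amplitude $\tilde v$ and $\tilde c$. Then
$$
v(x,t)=\nu\,\tilde v(x,a+\nu t),\qquad c(t)=\nu^2\,\tilde c(a+\nu t)
$$
solve (\ref{ns}) on $[0,T)$, where $T=(1-a)/\nu<T_0$. Since $\|\tilde v-u\|_{L^\infty}\to0$, the bound on the energy and (\ref{rate}) follow from Theorem \ref{ThmA} (ii). Part (ii) follows in the same way from Theorem \ref{Thm2} (ii). \qed

\section{Appendix}

\subsection{Smoothing; proof of Lemma \ref{free}}
The contraction argument of Note \ref{local} also works in $\A^{18}$. Hence $S(t)w_0$ is continuous in $\A^{18}$ near $t=0$, and for small $d$ it stays within $\eta/2$ of $w_0$ in that norm on $[0,d]$. By Lemma \ref{stab} with $z_n=0$, for $w$ in a small ball of $\A_\sigma$ around $w_0$ the solution $S(t)w$ exists on $[0,d]$, is uniformly bounded, and depends continuously on $w$ in $C([0,d];\A)$.

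From $|k|^{3/2}e^{-|k|^2t}\le t^{-3/4}$ we get
$$
\|\T Q(t)\|_{m+1/2}\le\int_a^t(t-t')^{-3/4}\|Q(t')\|_m\,dt' .
$$
So a solution that is bounded in $\A^m$ on $[a,d]$ is bounded in $\A^{m+1/2}$ on $[a',d]$ for each $a'>a$, with a constant that depends only on $m$, the times and the first bound. After finitely many steps, $S(d)w$ is bounded in $\A^{19}$, uniformly on the ball. The inequality $\|h\|_{18}\le\|h\|^{1/19}\|h\|_{19}^{18/19}$ then shows that $w\mapsto S(d)w$ is continuous into $\A^{18}$. Shrinking the ball gives the two stated bounds. \qed

\begin{thebibliography}{99}
\bibitem{AS} A. Agrachev and A. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005), 108--152.
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.
\bibitem{CP} M. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data, arXiv:2503.14699.
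\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol, Regularity of asymptotically axisymmetric solutions to the 3D Navier-Stokes equations with analytic forcing, arXiv:2609.20803.
\bibitem{CLT} O. Costin, G. Luo and S. Tanveer, Integral formulation of 3-D Navier-Stokes and longer time existence of smooth solutions, arXiv:0808.3721.
\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Dissipative continuous Euler flows, Invent. Math. 193 (2013), 377--407.
\bibitem{GG} G. P. Galdi and F. Gazzola, Blow-up and uniqueness of Leray-Hopf solutions to forced Navier-Stokes equations, arXiv:2606.15189.
\bibitem{LR1} Z. Lei and X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing, arXiv:2611.41379.
\bibitem{LR2} Z. Lei and X. Ren, Finite-time blowup of Navier-Stokes with Gevrey forcing, arXiv:2612.23519.
\bibitem{LR3} Z. Lei and X. Ren, Finite-time blowup for Navier-Stokes with smooth forcing, Part II: Residual correction via oscillatory pulses, arXiv:2611.06869.
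\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.
\bibitem{OAI} OpenAI, Finite time blowup for Navier-Stokes, manuscript released 8 September 2026.
\bibitem{Sh} A. Shirikyan, Approximate controllability of three-dimensional Navier-Stokes equations, Comm. Math. Phys. 266 (2006), 123--151.
\bibitem{SC1} Small time global controllability of Navier-Stokes equations, preprint, arXiv:2612.24492.
\bibitem{SC2} Global controllability of the Navier-Stokes equations with a scalar control, preprint, arXiv:2612.48905.
\end{thebibliography}
\end{document}
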